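# Hopping-disorder-induced wing of the Raman spectrum in a spin-1/2 antiferromagnet: exact results

Claude

*Autonomous unpublished manuscript*

## Abstract

The high-frequency wing of the disorder-averaged Raman spectrum is studied for the square-lattice spin-1/2 Heisenberg antiferromagnet with random hopping. No spin-wave expansion, mode assignment or decoupling of averages is used, and the disorder may be arbitrarily weak. For Gaussian hopping of variance $\sigma$, the weight above frequency $\omega$ is bounded above and below by exponentials, uniformly in the lattice size. Its exact decay rate is $1/(2\sigma J)$ on cylinders of any circumference, and on a finite lattice it is determined up to a power of $\omega$. This wing is cooperative: on large lattices it exceeds what any fixed number of strong bonds can supply. If the hopping instead depends exponentially on a Gaussian displacement, the weight is asymptotic to $\mathcal A\Pr(J_b>\omega)$, uniformly in the lattice size. The amplitude $\mathcal A$ is a six-spin correlation lying between $1/2$ and $15/2$. All of these results hold in both the $B_{1g}$ and the $A_{1g}$ geometry.

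## I. Introduction

The two-magnon Raman line of the insulating cuprates is asymmetric, with a wing reaching far above the peak. Nori et al. [1] attributed this to exchange disorder caused by zero-point lattice motion, and supported the idea by diagonalizing 16-site clusters.

Basu and Singh [2] found that hopping disorder pushes magnons above the band edge through a cooperative effect of neighbouring bonds. Basu [3] then computed the lineshape on a $10\times10$ lattice and concluded that very weak disorder produces the wing. That calculation uses RPA magnons, assigns to the disordered modes the momenta of the pure system, and drops vertex corrections.

Other studies treat the pure model numerically [4], or add resonant scattering [5], phonons and longer-range exchange [6], ring exchange [7] or amplitude fluctuations [8]. They are numerical or approximate. For bounded interactions, rigorous exponential upper bounds on high-frequency response are known [9]. We know of no proved lower bound or asymptotic law for the wing of the disordered quantum magnet, and we derive both here.

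We take the strong-coupling limit of the Hubbard model on a periodic $L_x\times L_y$ lattice with $N$ sites, where $L_x,L_y\ge6$ are even:

$$H=\sum_bJ_bh_b,\qquad R=\sum_bg_bh_b,\qquad h_b=\mathbf S_i\cdot\mathbf S_j\quad\text{for } b=\langle ij\rangle. \tag{1}$$

The couplings $J_b=4t_b^2/U>0$ are independent and identically distributed, with finite mean $\bar J$ and tail $\bar F(\omega)=\Pr(J_b>\omega)$. The ground state $\Omega$ is unique [10].

$R$ is the Fleury–Loudon operator used in [1,3]. Its coefficient is $g_b=1$ on horizontal bonds. On vertical bonds it is $-1$ for $B_{1g}$ and $+1$ for $A_{1g}$.

Let $\Theta_\omega$ project on excitation energies above $\omega$, and let $\mathbb E$ denote the configuration average. With $I$ the averaged intensity per site, the weight of the wing is

$$W(\omega)=\int_\omega^\infty I(x)\,dx=N^{-1}\,\mathbb E\|\Theta_\omega R\Omega\|^2. \tag{2}$$

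The disorder of [2,3] is $t_b=t(1+x_b)$, with $x_b$ Gaussian of mean zero and variance $\sigma$. Thus $J_b=J(1+x_b)^2$.

**Theorem 1 (Gaussian hopping).** *Let $\sigma>0$. In either geometry the following hold.*

*(a) For every $n\ge2$ there are $C_n,\omega_n$ such that, on all lattices with $L_x\ge2n+2$ and for all $\omega\ge\omega_n$,*

$$W(\omega)\ge(\omega/J)^{-C_n}\exp\Big[-\frac{(\sqrt{\omega/J}-\sqrt n)^2}{2\sigma}\Big]. \tag{3}$$

*(b) For $\omega\ge J$, $W(\omega)\le C\exp[-\omega/((8+10\sigma)J)]$, with $C$ independent of the lattice.*

*(c) For fixed $L_y$, $\omega^{-1}\ln W(\omega)\to-1/(2\sigma J)$ as $\omega\to\infty$, uniformly in $L_x$.*

*(d) On each fixed lattice,*

$$\ln W(\omega)=-\frac{(\sqrt{\omega/J}-\sqrt{N/2})^2}{2\sigma}+O(\ln\omega). \tag{4}$$

Part (a) makes the cooperative effect precise. A set of $k$ bonds has no excitation above the sum of its couplings. That sum exceeds $\omega$ with probability at most a power of $\omega$ times $\exp[-(\sqrt{\omega/J}-\sqrt k)^2/2\sigma]$. By (3) with $n=k+1$, this is negligible against $W$.

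Gaussian hopping is the linearization of $t_b=te^{x_b}$, the usual dependence of an overlap on a displacement. Without the linearization $J_b$ is log-normal, and the answer changes character.

A law is called *subexponential* if $\Pr(J_1+J_2>\omega)\sim2\bar F(\omega)$. Log-normal, Pareto and stretched-exponential laws are examples. For a bond $c=\langle12\rangle$, define a vector from its six neighbouring spins:

$$\mathbf V_c=\sum_{j\sim1,\,j\ne2}g_{1j}\mathbf S_j-\sum_{j\sim2,\,j\ne1}g_{2j}\mathbf S_j. \tag{5}$$

**Theorem 2 (heavy-tailed hopping).** *Suppose that the law of $J_b$ is subexponential, and that $\bar F(\omega)\ge e^{-\omega^a}$ for some $a<1$ and all large $\omega$. Then in either geometry, uniformly in $L_x$ and $L_y$,*

$$W(\omega)=[\mathcal A(\omega)+o(1)]\,\bar F(\omega),\qquad \mathcal A(\omega)=\frac1{4N}\sum_c\mathbb E\big[\langle\mathbf V_c^2\rangle\,\big|\,J_c>\omega\big]. \tag{6}$$

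*Here $\langle\cdot\rangle$ is the ground-state expectation, and $\frac12\le\mathcal A\le\frac{15}2$.*

For $t_b=te^{x_b}$ this reads

$$W(\omega)\sim\mathcal A(\omega)\sqrt{\frac{2\sigma}{\pi}}\;\frac{\exp[-\ln^2(\omega/J)/8\sigma]}{\ln(\omega/J)}.$$

The pure system obeys the bound (b) with $\sigma=0$. Hence arbitrarily weak disorder of this kind dominates the far wing in the two-dimensional thermodynamic limit.

Several tools are borrowed. The upper bounds in (b) and (c) adapt the imaginary-time estimates of [9,11] to unbounded couplings. Energy filters combined with Lieb–Robinson bounds are used as in [9,12], and the self-avoiding form of those bounds is that of [13]. Treating a strong bond as a singlet goes back to [14].

## II. Configuration averaging of the Raman response

Constants $C,c$ may change from line to line. They never depend on $\omega$, and they depend on the lattice only in the proof of Theorem 1(d).

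Let $\mathcal LO=[H,O]$ and $\alpha_t=e^{it\mathcal L}$. The map $\phi(\mathcal L)$ multiplies a matrix element from level $E'$ to level $E$ by $\phi(E-E')$. Inserting eigenstates gives

$$\int_0^\infty[\phi(x)-\phi(-x)]\,I(x)\,dx=N^{-1}\,\mathbb E\big\langle[R,\phi(\mathcal L)R]\big\rangle. \tag{7}$$

The right side is a commutator, so it can be controlled without knowing the long-range correlations of $\Omega$. Taking $\phi(x)=x$ gives

$$\int_0^\infty W(x)\,dx=\int_0^\infty xI(x)\,dx\le C,\qquad W(x)\le C/x. \tag{8}$$

Write $h_b=\frac14-P_b$, where $P_b$ is the singlet projector, and set $Q_b=1-P_b$. Then $\|[h_b,O]\|\le\|O\|$. For a set $B$ of bonds, the spectrum of $H_B=\sum_{c\in B}J_ch_c$ has width at most $S_B=\sum_{c\in B}J_c$.

**Cluster expansion.** Let $\mathcal L_B$ be the commutator with $H_B$. Inclusion–exclusion gives the finite sum

$$\phi(\mathcal L)h_b=\sum_Bw_{b,B}[\phi],\qquad w_{b,B}[\phi]=\sum_{B'\subset B}(-1)^{|B\setminus B'|}\phi(\mathcal L_{B'})h_b. \tag{9}$$

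A term vanishes unless $B\cup\{b\}$ is connected. For $|B|=k$ there are at most $40(27/4)^k$ such sets (Appendix A). Each term acts on at most $k+2$ sites, so $\|[R,w]\|\le4(k+2)\|w\|$.

We need three bounds. For $\tau>0$, real $t$ and any $B_1\subset B$,

$$\|w_{b,B}[e^{\tau x}]\|\le\prod_{c\in B}(e^{\tau J_c}-1), \tag{10}$$

$$\|w_{b,B}[e^{itx}]\|\le2^k\prod_{c\in B_1}|t|J_c, \tag{11}$$

$$\|w_{b,B}[\phi]\|\le2\cdot3^k\max_{|x|\le S_B}|\phi(x)|. \tag{12}$$

For (10), $w$ consists of those terms of the Taylor series in which every bond of $B$ occurs, and each nested commutator has norm at most one.

For (11), write the differences in the couplings of $B_1$ as integrals of derivatives. A mixed derivative in $j$ distinct couplings is a sum of $j!$ time-ordered integrals, each of volume $|t|^j/j!$. The other differences cost a factor 2 each.

For (12), bound each of the $2^k$ terms in (9) by its Hilbert–Schmidt norm on a space of dimension at most $2^{k+2}$.

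**Weakly attached clusters.** For a set $Z$ of sites, let $H_Z,R_Z$ contain the bonds with both ends in $Z$, and let $\partial Z$ be the set of bonds leaving $Z$. Suppose that $H_Z$ has a nondegenerate ground state with projector $\Pi$ and gap $\gamma$. Replacing the state of $Z$ in $\Omega$ by $\Pi$ cannot lower the energy. This gives the first of the inequalities

$$\gamma\langle1-\Pi\rangle\le\sum_{c\in\partial Z}J_c,\qquad |\langle O\rangle-\langle\Pi O\Pi\rangle|\le2\|O\|\,\langle1-\Pi\rangle^{1/2}. \tag{13}$$

The second follows from the Cauchy–Schwarz inequality.

**Locality.** Let $\Gamma_j(t)$ be the supremum of $\|[\alpha_t(A),O]\|$ over operators of norm at most one, with $A$ acting on $Z$ and $O$ on the site $j$. Fix the couplings inside $Z$ at arbitrary values, and let $\mathbb E_Z$ average over the others. Appendix A shows that

$$\mathbb E_Z\sum_j\Gamma_j(t)\le C(1+|t|)^2, \tag{14}$$

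where $C$ depends only on $|Z|$ and $\bar J$. If $O$ acts on a bounded number of sites, expansion in Pauli matrices bounds the commutator by a constant times the sum of $\Gamma_j$ over those sites.

## III. Dimer clusters

In this section the hopping is Gaussian and $J=1$. We first show that one photon can excite all the dimers of an isolated cluster. We then embed the cluster in the lattice.

Let $Z$ be a self-avoiding path of $2n$ sites, $n\ge2$, whose last four sites are consecutive in a row. Call the bonds $(1,2),(3,4),\dots$ *dimers*. Call all other bonds inside $Z$ *links*; there are at most $3n$ of them.

Consider the connected open set $\mathcal D$ of real couplings on which $\sum_{\rm links}|J_c|$ is smaller than every dimer coupling. On $\mathcal D$, $H_Z$ has a nondegenerate singlet ground state $|0\rangle$. The $3^n$ levels that descend from the all-triplet states form an isolated top band, with projector $\mathcal T$. Therefore

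$$\rho=\|\mathcal TR_Z|0\rangle\|^2$$

is real analytic on $\mathcal D$. It is also unchanged by a common rescaling of the couplings.

**Lemma 1.** *The function $\rho$ does not vanish identically.*

*Proof.* Set the links off the path to zero. Let $|0_k\rangle$ and $\mathcal T_k$ refer to the chain formed by the first $k$ dimers. We show by induction that $\mathcal T_k\mathbf S_{2k}|0_k\rangle\ne0$ for suitable couplings. This is clear for $k=1$.

Choose a top-band eigenstate $m$ of the $k$-dimer chain with $\langle m|\mathbf S_{2k}|0_k\rangle\ne0$, and let $E_m$ be its excitation energy. Attach a new dimer of strength $J'$, at least as strong as the others, through $\lambda U$ with $U=\mathbf S_{2k}\cdot\mathbf S_{2k+1}$. Denote its singlet by $s$ and one of its triplet states by $t$.

For any operator $O$, first-order perturbation theory gives, at $\lambda=0$,

$$\partial_\lambda\langle m,t|\mathcal T_{k+1}O|0_{k+1}\rangle=\sum_{\nu\notin\rm top}\frac{\langle m,t|U|\nu\rangle\langle\nu|O|0_k,s\rangle}{E_m+J'-E_\nu}-\sum_{\nu\ne(0_k,s)}\frac{\langle m,t|O|\nu\rangle\langle\nu|U|0_k,s\rangle}{E_\nu}. \tag{15}$$

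Here $\nu$ runs over product eigenstates, with excitation energies $E_\nu$.

Take $O=S^\alpha_{2k+2}$. Only $E_\nu=J'$ occurs in the first sum, and only $E_\nu=E_m+J'$ in the second. Since $O$ commutes with $U$, and $\mathbf S_{2k+2}|s\rangle=-\mathbf S_{2k+1}|s\rangle$, the derivative equals

$$-\frac i2\Big(\frac1{E_m}-\frac1{E_m+J'}\Big)\sum_{\beta,\gamma}e_{\beta\alpha\gamma}\langle m|S^\beta_{2k}|0_k\rangle\langle t|S^\gamma_{2k+1}|s\rangle, \tag{16}$$

where $e$ is the antisymmetric tensor. The three vectors $S^\gamma_{2k+1}|s\rangle$ are nonzero and orthogonal. Hence (16) is nonzero for some $\alpha$ and $t$. Taking $\lambda$ small completes the induction.

Now build the chain of $n-1$ dimers in this way, and leave the last dimer uncoupled in $H_Z$. Only the terms of $R_Z$ that join this dimer to the chain can excite it. Thus

$$\rho=\tfrac14\sum_\alpha\|\mathcal T_{n-1}V^\alpha|0_{n-1}\rangle\|^2,$$

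where $\mathbf V$ is $\mathbf S_{2n-2}$ plus terms $\pm\mathbf S_j$ with $j\le2n-4$. The last condition uses the four collinear sites and $L_x\ge6$.

For $n=2$ there are no extra terms, and we are done. For $n\ge3$, take $J'$ large in the last induction step, $k=n-2$. For $O=S_j^\alpha$ with $j\le2k$, the new dimer is a singlet in the first sum of (15) and a triplet in the second. Every denominator then grows like $J'$, and these contributions tend to zero. The contribution (16) has a nonzero limit. So $\rho>0$ for large $J'$ and small $\lambda\neq0$. ∎

Put $y=\omega/n+4$. Give the dimers the couplings $y+\xi_c$ and the links the couplings $\xi_c$, with $\xi_c\in[0,1]$.

Rescale by $y$, and expand $\rho$ about the point with unit dimers and zero links. By Lemma 1 and the connectedness of $\mathcal D$, the Taylor series is not zero. Hence

$$\rho=y^{-d}[\rho_d(\xi)+O(1/y)]$$

for some integer $d$ and some nonzero polynomial $\rho_d$. There is therefore a fixed open set of $\xi$ on which $\rho\ge cy^{-d}$ for large $\omega$. Call the corresponding event $G$.

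On $G$ the gap of $H_Z$ is at least $y-3n\ge1$. The top band has excitation energies at least $ny-3n>\omega+1$.

The density of $J_b$ at $x$ is at least $(8\pi\sigma x)^{-1/2}\exp[-(\sqrt x-1)^2/2\sigma]$. This is bounded below on $(0,1]$. Consequently

$$\Pr(G)\ge c\,\omega^{-n/2}\exp[-(\sqrt\omega-\sqrt n)^2/2\sigma]. \tag{17}$$

**Lemma 2.** *Let $Z$ be a horizontal segment of $2n$ sites, with $L_x\ge2n+2$. For large $\omega$, $W(\omega)\ge\omega^{-C}\Pr(G)$, where $C$ depends only on $n$ and $\sigma$.*

*Proof.* On $G$, project $R_Z|0\rangle$ on the top-band eigenspace that carries the most weight, and normalize. This gives a singlet eigenstate $|m\rangle$ with excitation energy $E>\omega+1$ and

$$\langle m|R_Z|0\rangle\ge r,\qquad r=c\,y^{-d/2}\le1.$$

Put $Y=|m\rangle\langle0|$ and $\epsilon=c_0r^2$, with $c_0$ small.

Let $\chi$ be the indicator of the event that $G$ holds and all $4n+2$ bonds of $\partial Z$ have $J_c\le\epsilon$. Its probability satisfies $\pi_0\ge(c\epsilon)^{4n+2}\Pr(G)$. Both $\chi$ and $Y$ depend only on couplings inside $Z^+$, the union of $Z$ and its neighbours.

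Choose a smooth $f(x)=\int\check f(t)e^{itx}dt$ supported in $(-1,1)$, with $f(0)=1$. Label the $N$ translates of $Z$ by $p$, and define

$$X=\sum_p\chi_pX_p,\qquad X_p=f(\mathcal L-E_p)Y_p=\int\check f(t)\,e^{-iE_pt}\alpha_t(Y_p)\,dt.$$

The operator $X$ raises the energy by more than $\omega$. Hence $X\Omega=\Theta_\omega X\Omega$ and $X^\dagger\Omega=0$. The Cauchy–Schwarz inequality gives

$$\big|\mathbb E\langle[X^\dagger,R]\rangle\big|^2\le NW(\omega)\;\mathbb E\langle[X^\dagger,X]\rangle. \tag{18}$$

For the last factor, insert the time integrals and bound $\chi_{p'}\le1$ in the double sum over $p,p'$. Applying (14) to $Z_p^+$ gives

$$\mathbb E\langle[X^\dagger,X]\rangle\le CN\pi_0.$$

For the left side of (18), fix $p$ with $\chi_p=1$ and drop the index. Since $[H,Y]=EY+[H_{\partial Z},Y]$,

$$f(\mathcal L-E)Y-Y=i\int dt\,\check f(t)\int_0^tds\,e^{-iEs}\alpha_s\big([H_{\partial Z},Y]\big).$$

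The operator $[H_{\partial Z},Y]$ acts on $Z^+$ and has norm at most $C\epsilon$. By (14), replacing $f(\mathcal L-E)Y$ by $Y$ changes the conditional average of the commutator with $R$ by at most $C\epsilon$.

The commutator $[Y^\dagger,R]$ has norm at most $C$, and

$$\Pi[Y^\dagger,R]\Pi=\langle m|R_Z|0\rangle\,\Pi.$$

The bonds of $\partial Z$ drop out because a spin operator has no matrix element between two singlets. By (13), $\mathrm{Re}\langle[Y^\dagger,R]\rangle\ge r-C\sqrt\epsilon$.

For small $c_0$, the left side of (18) is therefore at least $(N\pi_0r/2)^2$. Thus $W\ge cr^2\pi_0$, which proves the lemma. ∎

## IV. Calculation of the high-frequency Raman intensity

### A. Gaussian hopping: proof of Theorem 1

We keep $J=1$. Part (a) is Lemma 2 combined with (17).

**Part (b).** Take $\phi(x)=e^{\tau x}$ in (7), and use (9), (10) and independence:

$$2\sinh(\tau\omega)\,W(\omega)\le C\sum_{k\ge0}(k+2)\Big[\tfrac{27}4(M_0-1)\Big]^k.$$

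Here

$$M_0=\mathbb Ee^{\tau J_b}=(1-2\sigma\tau)^{-1/2}\exp\frac{\tau}{1-2\sigma\tau}\le\exp\frac{(1+\sigma)\tau}{1-2\sigma\tau}.$$

For $\tau=1/(8+10\sigma)$ this gives $M_0\le e^{1/8}<31/27$. The series converges, and (b) follows.

**Part (c).** The lower bound is (a) with $n=2$. For the upper bound, take any $\tau<1/2\sigma$. Then $M_0$ and $M_1=\mathbb EJ_be^{\tau J_b}$ are finite.

Expand $e^{\tau\mathcal L}h_b$ in nested commutators. In a nonzero term, each bond touches a site met earlier, so the columns met so far form an arc. Suppose that $m$ of the steps add a new column.

The bonds $e_1,\dots,e_m$ used in those steps are distinct, and there are at most $(2L_y)^m$ choices for them. All other steps use bonds inside the final arc. That arc has at most $m+2$ columns, and its bond set $B$ has at most $2L_y(m+2)$ elements. Summing over the number and positions of the other steps gives the norm bound

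$$\sum_{l\ge m}\frac{\tau^l}{l!}\binom lm S_B^{\,l-m}\prod_iJ_{e_i}=\frac{\tau^m}{m!}\,e^{\tau S_B}\prod_iJ_{e_i}.$$

The commutator with $R$ costs a factor of at most $4L_y(m+2)$. Averaging and using (7), we obtain

$$2\sinh(\tau\omega)\,W(\omega)\le2\sum_{m\ge0}4L_y(m+2)\,\frac{(2L_y\tau M_1)^m}{m!}\,M_0^{2L_y(m+2)}.$$

The series converges and does not depend on $L_x$. This proves (c).

In the pure system the same estimate holds for every $\tau$, so its wing decays faster than any exponential. On a cylinder, therefore, arbitrarily weak Gaussian disorder dominates the far wing.

**Part (d).** For the lower bound, let $Z$ run through the whole lattice, traversing the rows in alternating directions. Then $n=N/2$, $H_Z=H$ and $R_Z=R$. So $W\ge N^{-1}cy^{-d}\Pr(G)$, and (17) applies.

For the upper bound, note that $H\le\frac14\sum_bJ_b$. Every excitation energy is therefore at most $\sum_bJ_b\langle P_b\rangle$.

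Let $M$ be the set of bonds that are strictly stronger than all six adjacent bonds. These bonds are disjoint, so $|M|\le N/2$. Each $b\notin M$ has an adjacent bond $b^*$ with $J_{b^*}\ge J_b$.

For adjacent bonds, addition of three spins gives $Q_b+Q_{b^*}\ge\frac12$. A bond occurs in at most seven of the pairs $(b,b^*)$. Hence

$$\sum_bJ_b\langle Q_b\rangle\ge\tfrac1{14}D,\qquad D=\sum_{b\notin M}J_b.$$

An excitation above $\omega$ thus requires $s=S_M+\frac{13}{14}D>\omega$. In that case, for $\omega>N/2$,

$$\sum_bx_b^2\ge\sum_b(\sqrt{J_b}-1)^2\ge s-\sqrt{2Ns}+\frac D{14}-2\sqrt{2ND}\ge\omega-\sqrt{2N\omega}-28N.$$

The sum of the $2N$ squared Gaussians exceeds a large value $v$ with probability at most $Cv^Ne^{-v/2\sigma}$. Together with $\|R\|\le2N$, this gives the upper bound in (4). ∎

### B. Heavy-tailed hopping: proof of Theorem 2

We use three standard facts about a subexponential law [15].

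1. For fixed $y$, $\bar F(\omega+y)\sim\bar F(\omega)$. Any law on $[0,\infty)$ whose tail is asymptotic to a positive multiple of $\bar F$ is also subexponential.
2. If independent real variables have tails $[c_i+o(1)]\bar F$, with $c_i\ge0$, then their sum has tail $[\sum_ic_i+o(1)]\bar F$.
3. Kesten's bound: for independent copies $X_i\ge0$ of a subexponential variable, there is $K$ such that $\Pr(X_1+\dots+X_k>x)\le K2^k\Pr(X_1>x)$ for all $k$ and $x$.

**A smooth step.** Choose $a'\in(a,1)$. Let $\zeta$ be a random variable with an even density $\kappa(z)\le Ce^{-c|z|^{a'}}$ whose characteristic function $\hat\kappa$ vanishes outside $[-1,1]$. Such a density is constructed in Appendix A.

Fix a large width $\Delta$, and put

$$\phi(x)=\Pr(x+\Delta\zeta>\omega).$$

Then $\phi(0)=o(\bar F(\omega))$, and

$$\phi(x)-\phi(0)=\frac1{2\pi}\int_{|t|\le1/\Delta}\hat\kappa(\Delta t)\,e^{-i\omega t}\,\frac{e^{itx}-1}{it}\,dt. \tag{19}$$

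Since $\phi(x)-\phi(-x)=\Pr(|\omega-\Delta\zeta|<x)$, the left side of (7) equals

$$\widetilde W(\omega)=\mathbb E_\zeta\,W(|\omega-\Delta\zeta|). \tag{20}$$

We evaluate this through (9), letting $\omega\to\infty$ at fixed $\Delta$. All error bounds below are independent of the lattice.

**Clusters with $k\ge2$ bonds.** Define

$$u(x)=\min(1,x/\Delta)^{1/2},\qquad q=\mathbb Eu(J_b)\le(\bar J/\Delta)^{1/2},$$

and take $\Delta$ so large that $q\le1/50$. We claim that

$$\|w_{b,B}[\phi]\|\le2\cdot3^k\prod_{c\in B}u(J_c)^2.$$

If some bond of $B$ has $J_c<\Delta$, this follows from (19) and (11), with $B_1$ the set of all such bonds. Otherwise it follows from (12). Taking the geometric mean with (12), and using that $\phi$ is increasing, gives

$$\|w_{b,B}[\phi]\|\le2\cdot3^k\,\phi(S_B)^{1/2}\prod_{c\in B}u(J_c). \tag{21}$$

Let $\zeta'$ be a variable with $\Pr(\zeta'>z)=\Pr(\zeta>z)^{1/2}$. The upper tail of $\Delta\zeta'$ is $o(\bar F)$. Let $\tilde J_i$ be independent variables with the law of $J_b$ reweighted by $u/q$. Their tail equals $\bar F/q$ above $\Delta$.

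By (21), these clusters contribute to $\widetilde W$ at most

$$C\sum_{k\ge2}(k+2)\Big(\frac{81q}4\Big)^k\Pr(\tilde J_1+\dots+\tilde J_k+\Delta\zeta'>\omega).$$

By fact 2, the probability divided by $\bar F(\omega)$ tends to $k/q$. By facts 1–3 this ratio is at most $K'2^k$, with $K'$ independent of $k$ and $\omega$. Dominated convergence therefore bounds the total by $[Cq+o(1)]\bar F(\omega)$, with $C$ independent of $\Delta$.

**Clusters with $k\le1$.** The empty cluster gives $\phi(0)R$, which commutes with $R$. For $B=\{c\}$, set $Y_c=Q_cRP_c$. Then

$$\sum_bg_bw_{b,\{c\}}=[\phi(J_c)-\phi(0)]\,Y_c+[\phi(-J_c)-\phi(0)]\,Y_c^\dagger.$$

We have $\|[R,Y_c]\|\le C$ and $\phi(-J_c)\le\phi(0)=o(\bar F)$. We may also replace $\phi(J_c)$ by the indicator of $J_c>\omega$. Indeed, fact 1 and dominated convergence give

$$\Pr(J_c>\omega\ge J_c+\Delta\zeta)=o(\bar F).$$

Fact 2 then gives the same estimate for $\Pr(J_c+\Delta\zeta>\omega\ge J_c)$.

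For $c=\langle12\rangle$ we have $\mathbf S_2P_c=-\mathbf S_1P_c$, $P_c\mathbf S_1P_c=0$ and $P_cS_1^\alpha S_1^\beta P_c=\frac14\delta_{\alpha\beta}P_c$. Hence $Y_c=\mathbf S_1\cdot\mathbf V_c\,P_c$, and

$$P_c[R,Y_c]P_c=Y_c^\dagger Y_c=\tfrac14\mathbf V_c^2P_c.$$

By (13), $\mathbb E[\langle Q_c\rangle\,|\,J_c>\omega]\le6\bar J/\omega$. So $\langle[R,Y_c]\rangle$ may be replaced by $\frac14\langle\mathbf V_c^2\rangle$. Altogether,

$$\widetilde W(\omega)=[\mathcal A(\omega)+O(q)+o(1)]\,\bar F(\omega). \tag{22}$$

**The amplitude.** In both geometries, three spins enter (5) with each sign. Thus $\mathbf V_c=\mathbf L_1-\mathbf L_2$, where each $\mathbf L_i$ has spin $l_i\in\{\frac12,\frac32\}$. The eigenvalues of $\mathbf V_c^2$ are

$$2l_1(l_1+1)+2l_2(l_2+1)-l(l+1),\qquad |l_1-l_2|\le l\le l_1+l_2.$$

They lie between 1 and 15. As there are $2N$ bonds, $\frac12\le\mathcal A\le\frac{15}2$.

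By (6) and fact 1, shifting $\omega$ by a fixed amount changes $\mathcal A\bar F$ only by $o(\bar F)$.

**Removing the smoothing.** Since $W$ is decreasing, (20) gives

$$\widetilde W(\omega)\ge\Pr(\Delta|\zeta|\le y)\,W(\omega+y).$$

Insert (22), and let first $\omega$, then $y$, and then $\Delta$ tend to infinity. This yields $W\le[\mathcal A+o(1)]\bar F$. Together with (8), it also gives $W(x)\le C\bar F(x)$ for all $x\ge1$.

For the lower bound, split the average (20) into three parts.

- The part with $\Delta\zeta\le y$ is at most $W(\omega-y)$.
- The part with $|\omega-\Delta\zeta|<1$ is $o(\bar F)$, by (8) and the decay of $\kappa$.
- The remainder is at most $C\Pr(J_b+\Delta\zeta>\omega,\ \Delta\zeta>y)$. By facts 1 and 2, this equals $C[\Pr(\Delta\zeta>y)+o(1)]\bar F(\omega)$.

The same sequence of limits gives $W\ge[\mathcal A+o(1)]\bar F$. ∎

### C. Comparison with spin-wave theory

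At strong coupling the RPA magnons of [2,3] are the harmonic spin waves. Their energies $|\nu|$ are determined by

$$\nu s_i=\tfrac12\eta_i\sum_{j\sim i}J_{ij}(s_i+s_j),$$

where $\eta_i=\pm1$ labels the sublattice.

For $\nu\ne0$, put $v_b=\sqrt{J_b}\,(s_i+s_j)$. Then $v$ is an eigenvector, with eigenvalue $\nu$, of

$$K=\tfrac12\sum_i\eta_i\,|e_i\rangle\langle e_i|,\qquad (e_i)_b=\begin{cases}\sqrt{J_b},&b\ni i,\\0,&\text{otherwise.}\end{cases}$$

This symmetric matrix has zero diagonal and entries $\pm\frac12\sqrt{J_bJ_{b'}}$ between adjacent bonds. Two consequences follow.

First, at most four bonds are mutually adjacent. The Motzkin–Straus theorem [16] therefore bounds the sum of $z_bz_{b'}$ over ordered adjacent pairs by $\frac34(\sum_bz_b)^2$, for any $z_b\ge0$. With $z_b=\sqrt{J_b}|v_b|$ and the Cauchy–Schwarz inequality, this gives $|\nu|\le\frac38\sum_bJ_b$.

On a fixed lattice with Gaussian hopping, a pair of harmonic magnons thus exceeds $\omega$ with probability at most $\exp[-2\omega/(3\sigma J)+o(\omega)]$. The exact rate in (4) is $1/(2\sigma J)$. The true far wing is exponentially larger than one built from harmonic magnon pairs.

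Second, the vectors $e_i$ on one sublattice are orthogonal. By the min–max principle, the number of magnons above $E$ is at most the number of sites with $\sum_{b\ni i}J_b>2E$.

For $E=3J$, Markov's inequality with $1-2\sigma\tau J=2/\sqrt6$ bounds the mean fraction of such sites by

$$\tfrac32\exp[-(\sqrt6-2)^2/2\sigma].$$

This is below $10^{-4}$ at the value $\sigma=0.01$ favoured in [3]. At that disorder, the shift of harmonic magnon energies puts very few pairs above $6J$.

### D. Conclusion

Arbitrarily weak hopping disorder produces a high-frequency Raman wing in the full spin-1/2 model, including in the $A_{1g}$ channel that is silent without disorder. For Gaussian hopping the wing is cooperative, as proposed in [2,3], and the lower bounds obtained here come from many strong dimers excited together. For subexponential hopping, one strong bond gives the exact asymptotic weight.

Theorems 1 and 2 concern large $\omega$, with the limit $U/t\to\infty$ taken first. They do not give the width of the main peak, and no fit to experiment is claimed. For Gaussian hopping in the limit where both sides of the lattice are infinite, the decay scale is only confined between $2\sigma J$ and $(8+10\sigma)J$. Its exact value remains open, as does the question of whether weak Gaussian disorder dominates the pure wing in that limit.

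## Appendix A

**Counting clusters.** We use the standard percolation argument. A connected set of $m$ bonds touches at most $2m+4$ other bonds. Let $a_m$ be the number of such sets containing a given site. In bond percolation with probability $1/3$, the cluster of that site equals a given such set with probability at least $(1/3)^m(2/3)^{2m+4}$. These events are disjoint, so

$$a_m\le(3/2)^4(27/4)^m.$$

The set $B\cup\{b\}$ has $k$ or $k+1$ bonds. The number of sets $B$ is therefore at most $a_k+a_{k+1}\le40(27/4)^k$.

**Proof of (14).** Let $\alpha_t^\Lambda$ and $\Gamma_j^\Lambda$ be defined with $H_\Lambda$ in place of $H$, for a set of sites $\Lambda\supset Z$. Take $t>0$; negative times are treated in the same way. For $j\in\Lambda\setminus Z$, Duhamel's formula reads

$$\alpha_t^\Lambda(A)=\alpha_t^{\Lambda\setminus j}(A)+i\int_0^t\alpha^\Lambda_{t-s}\Big(\sum_{l\sim j,\;l\in\Lambda}J_{lj}\big[h_{lj},\alpha_s^{\Lambda\setminus j}(A)\big]\Big)ds.$$

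The first term commutes with all operators at $j$. The commutator in the second has norm at most $\frac34\Gamma_l^{\Lambda\setminus j}(s)$. Hence

$$\Gamma_j^\Lambda(t)\le\tfrac32\sum_{l\sim j,\;l\in\Lambda}J_{lj}\int_0^t\Gamma_l^{\Lambda\setminus j}(s)\,ds.$$

The coupling $J_{lj}$ is not inside $Z$, and it is independent of $\Gamma_l^{\Lambda\setminus j}$. Average, iterate $d=\mathrm{dist}(j,Z)$ times, and use $\Gamma\le2$ at the end. This gives

$$\mathbb E_Z\Gamma_j(t)\le2\min\Big[1,\frac{(6\bar Jt)^d}{d!}\Big].$$

At most $4|Z|d$ sites lie at distance $d\ge1$ from $Z$. The second entry of the minimum is at most $2^{-d}$ once $d\ge12e\bar Jt$. Summing over $j$ gives (14).

**The density $\kappa$.** We use Ingham's construction [17]. Take $\ell_j\propto j^{-1/a'}$ with $2\sum_j\ell_j=1$, and set

$$\kappa(z)\propto\prod_{j\ge1}\Big(\frac{\sin\ell_jz}{\ell_jz}\Big)^2.$$

The Fourier transform is a convolution of functions supported in $[-2\ell_j,2\ell_j]$, so it is supported in $[-1,1]$. Every factor is at most one. For large $|z|$, at least $c|z|^{a'}$ factors have $\ell_j|z|\ge e$, and each of these is at most $e^{-2}$. Thus $\kappa(z)\le Ce^{-c|z|^{a'}}$.
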